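\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.12in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\med}{med}

\title[Sharp metric cotype via discrete medians]{Sharp Metric Cotype
Inequalities for \(L_1\) via Discrete Median Smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
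Cheng, Wang, and Xiang showed that the best constant in the \(p\)-moment
torus inequality for \(L_1\) has order \(m^pn^{(1-p/2)_+}+n\), so that
\(L_1\) has sharp metric cotype \(2\). We give a short proof of their
theorem, for all \(p\geq1\) and with smaller constants in the upper
bound, that stays on the discrete torus. The upper bound comes from
Bessel's inequality applied to the median of three random increments.
The lower bound comes from two characters.
\end{abstract}

\maketitle

\section{Introduction and main results}

A Banach space \(X\) is of Rademacher cotype \(q\in[2,\infty)\) when
\[
 \sum_{j=1}^n\norm{v_j}_X^q
 \leq C^q\,\E\Bigl\|\sum_{j=1}^n\delta_jv_j\Bigr\|_X^q
\]
holds with one constant \(C\) for all \(n\) and all
\(v_1,\ldots,v_n\in X\), the \(\delta_j\) being independent random signs.
Mendel and Naor \cite{MN} characterized this property by an inequality
between distances, for maps defined on a discrete torus.

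Throughout, \(m\geq2\) is even, \(\Z_m=\Z/m\Z\), and \(e_1,\ldots,e_n\)
are the coordinate vectors. The symbols \(\E_x\) and \(\E_\varepsilon\)
denote uniform averages over \(x\in\Z_m^n\) and
\(\varepsilon\in\{-1,0,1\}^n\). For \(1\leq p\leq q\), let
\(m_q^{(p)}(X;n,\Gamma)\) be the least even \(m\) such that
\begin{equation}\label{eq:cotype}
 \sum_{j=1}^n\E_x\norm{f(x+\tfrac m2e_j)-f(x)}_X^p
 \leq\Gamma^pm^pn^{1-p/q}\,
 \E_{x,\varepsilon}\norm{f(x+\varepsilon)-f(x)}_X^p
\end{equation}
for all \(f:\Z_m^n\to X\). Metric cotype \(q\) means that, for some
\(\Gamma\), such an \(m\) exists for every \(n\) when \(p=q\). If
\(X\neq\{0\}\), then \(m\) is at least \(n^{1/q}/\Gamma\)
\cite[Lemma~2.3]{MN}, and the metric cotype is called sharp when
\(m=O(n^{1/q})\) suffices.

The sharp scale was obtained in \cite[Section~4]{MN} for \(K\)-convex
spaces of cotype \(q\). For general spaces of cotype \(q\), Giladi,
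Mendel, and Naor \cite{GMN} reached \(m=O(n^{1+1/q})\). The space \(L_1\)
is not \(K\)-convex, and the question whether it has sharp metric cotype
\(2\) was posed in \cite[Section~8]{MN}. Cheng, Wang, and Xiang
\cite{CWX} gave a positive answer by finding the order of
\begin{equation}\label{eq:def-C}
 \mathsf C_p(m,n;L_1)=\sup_f
 \frac{\sum_{j=1}^n\E_x\norm{f(x+\tfrac m2e_j)-f(x)}_1^p}
      {\E_{x,\varepsilon}\norm{f(x+\varepsilon)-f(x)}_1^p},
\end{equation}
where \(f\) runs over the nonconstant maps from \(\Z_m^n\) to real or
complex \(L_1\) spaces. We reprove their theorem in the following form,
writing \(a_+=\max\{a,0\}\).

\begin{theorem}\label{thm:main}
Let \(1\leq p<\infty\) and \(n\in\N\), and let \(m\geq2\) be even. If
\(f\) maps \(\Z_m^n\) into a real or complex \(L_1\) space, then
\begin{equation}\label{eq:upper}
\begin{split}
 &\Bigl(\sum_{j=1}^n\E_x\norm{f(x+\tfrac m2e_j)-f(x)}_1^p\Bigr)^{1/p}\\
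 &\qquad\leq
 \Bigl(\frac9{\sqrt2}\,mn^{(1/p-1/2)_+}+\frac94n^{1/p}\Bigr)
 \Bigl(\E_{x,\varepsilon}\norm{f(x+\varepsilon)-f(x)}_1^p\Bigr)^{1/p}.
\end{split}
\end{equation}
Furthermore,
\begin{equation}\label{eq:two-sided}
 \frac{m^pn^{(1-p/2)_+}+n}{(2\pi)^p}
 \leq\mathsf C_p(m,n;L_1)
 \leq9^p\bigl(m^pn^{(1-p/2)_+}+n\bigr).
\end{equation}
\end{theorem}

This contains \cite[Theorem~1.1]{CWX}, which is the same statement for
\(m\geq4\), with \(9\sqrt{210}/16\approx8.15\) in place of
\(9/\sqrt2\approx6.36\) and \(11^p\) in place of \(9^p\).

\begin{corollary}\label{cor:sharp}
Let \(2\leq q<\infty\) and \(1\leq p\leq q\). Inequality
\eqref{eq:cotype} holds in \(L_1\) with \(\Gamma=9\) whenever \(m\) is
even and \(m^q\geq n\). Hence
\(m_q^{(p)}(L_1;n,9)\leq2n^{1/q}\) for all \(n\in\N\).
\end{corollary}

Two earlier arguments are close to ours. The proof in \cite{CWX}
decomposes the metric into cuts and extends them to the continuous
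torus. It convolves them with the density \(84|s|^5(1-|s|)^2\) on
\([-1,1]\), composes with the cubic \(3s^2-2s^3\), and bounds the
gradient through the Fisher information of the density. A rounding
identity then leads back to \(\Z_m^n\). Jiao, Luo, and Wu \cite{JLW}
subsequently proved sharp metric cotype \(2\) for the trace class
\(S_1\), with the constant \(3\sqrt{70}\,m+6\sqrt n\) in the case
\(p=2\) of \eqref{eq:upper}. They smooth by averaging a symmetric
function of three independent samples, which for scalars is the median.
Their proof needs no cuts. It retains the density, the differentiation,
and the rounding, and it uses a factorization of the three-point
function.

Smoothing by a median of three samples is thus due to \cite{JLW}, and it
is implicit in the cubic of \cite{CWX}. Both papers also use Bessel's
inequality and pointwise estimates of the type in
Lemma~\ref{lem:smoothing} below. What we add is a way to do this directly
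on \(\Z_m^n\). To smooth for direction \(j\), we condition the three
increments to vanish in coordinate \(j\), as Mendel and Naor did with a
single increment in the \(K\)-convex case \cite[Section~4]{MN}. A unit
step in direction \(j\) then only changes the conditioning event, so the
\(n\) discrete derivatives at a point are coefficients of one random
variable, the median, in an orthogonal system. Bessel's inequality
applies to the median itself, because its second moment is controlled by
the first moment of one sample. No cuts, kernel, differentiation,
rounding, or factorization are needed, and no result of \cite{CWX} or
\cite{JLW} is used.

Section~\ref{sec:smoothing} proves the smoothing estimate, and
Section~\ref{sec:proofs} deduces the theorem and the corollary.

\section{Discrete median smoothing}\label{sec:smoothing}

\subsection{The median of three samples}

Let \(\med(a,b,c)\) be the middle one of three real numbers. It is
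classical that a sample median is more integrable than the samples; see
\cite{Sen}. We need the following explicit bounds.

\begin{lemma}\label{lem:median}
Let \(V_1,V_2,V_3\) be independent, identically distributed, integrable
real random variables, and let \(M=\med(V_1,V_2,V_3)\). Then
\[
 \E|M|\leq\frac98\,\E|V_1|
 \qquad\text{and}\qquad
 \E M^2\leq3\bigl(\E|V_1|\bigr)^2.
\]
\end{lemma}

\begin{proof}
Two of the \(V_i\) are at least \(M\), and two are at most \(M\).
Whatever the sign of \(M\), two of the \(|V_i|\) are therefore at least
\(|M|\). It follows that \(M^2\leq|V_1V_2|+|V_2V_3|+|V_3V_1|\), which
gives the second bound. It also follows that, for \(t\geq0\) and
\(s=\mathbb P(|V_1|>t)\),
\[
 \mathbb P(|M|>t)\leq3s^2(1-s)+s^3=s(3s-2s^2)\leq\tfrac98s.
\]
Integration in \(t\) gives the first bound.
\end{proof}

\subsection{The smoothing estimate}

Let \(f\) map \(\Z_m^n\) into a real space \(L_1(\Omega,\mu)\). Medians of
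functions are taken pointwise on \(\Omega\), and they belong to \(L_1\)
because \(|\med(a,b,c)|\leq|a|+|b|+|c|\). Let
\(\varepsilon^1,\varepsilon^2,\varepsilon^3\) be independent and uniform
on \(\{-1,0,1\}^n\). For \(1\leq j\leq n\) and \(\eta\in\{-1,0,1\}\), the
event
\[
 A_j^\eta=\{\varepsilon_j^1=\varepsilon_j^2=\varepsilon_j^3=\eta\}
\]
has probability \(1/27\). For \(x\in\Z_m^n\), put
\begin{align*}
 g_j(x)&=\E\bigl[\med\bigl(f(x+\varepsilon^1),f(x+\varepsilon^2),
 f(x+\varepsilon^3)\bigr)\bigm|A_j^0\bigr],\\
 R(x)&=\E_\varepsilon\norm{f(x+\varepsilon)-f(x)}_1.
\end{align*}
We write \(\E_\eta\) for the uniform average over \(\eta\in\{-1,0,1\}\).

\begin{lemma}\label{lem:smoothing}
For every \(x\in\Z_m^n\),
\begin{gather}
 \E_\eta\norm{g_j(x+\eta e_j)-f(x)}_1\leq\frac98R(x)
 \qquad(1\leq j\leq n),\label{eq:approx}\\
 \Bigl(\sum_{j=1}^n\norm{g_j(x+e_j)-g_j(x)}_1^2\Bigr)^{1/2}
 \leq9\sqrt2\,R(x).\label{eq:gradient}
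\end{gather}
\end{lemma}

\begin{proof}
Fix \(x\), and set \(V_i=f(x+\varepsilon^i)-f(x)\) and
\(M=\med(V_1,V_2,V_3)\). Adding \(\eta e_j\) to the three increments turns
their law given \(A_j^0\) into their law given \(A_j^\eta\). Since the
median commutes with translations,
\begin{equation}\label{eq:key}
 g_j(x+\eta e_j)-f(x)=\E[M\mid A_j^\eta].
\end{equation}
All expectations here are finite averages, so scalar inequalities can be
applied at each point of \(\Omega\).

Given \(A_j^\eta\), the \(V_i\) are still independent and identically
distributed. Hence \eqref{eq:key} and Lemma~\ref{lem:median} give,
pointwise on \(\Omega\),
\[
 |g_j(x+\eta e_j)-f(x)|
 \leq\frac98\,\E\bigl[\,|V_1|\bigm|\varepsilon_j^1=\eta\bigr].
\]
Taking norms and then averaging over \(\eta\) proves \eqref{eq:approx}.

Next let \(\xi_j=27(\1_{A_j^1}-\1_{A_j^0})\). By \eqref{eq:key},
\(g_j(x+e_j)-g_j(x)=\E[M\xi_j]\). The variables \(\xi_1,\ldots,\xi_n\)
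are independent and have mean zero, so they are orthogonal, and
\(\E\xi_j^2=54\). Bessel's inequality and Lemma~\ref{lem:median} give,
pointwise on \(\Omega\),
\begin{equation}\label{eq:bessel}
 \sum_{j=1}^n|g_j(x+e_j)-g_j(x)|^2
 \leq54\,\E M^2\leq162\bigl(\E|V_1|\bigr)^2.
\end{equation}
Take square roots and integrate over \(\Omega\). Then
\eqref{eq:gradient} follows from Minkowski's inequality
\begin{equation}\label{eq:minkowski}
 \Bigl(\sum_j\norm{v_j}_1^2\Bigr)^{1/2}
 \leq\Bigl\|\Bigl(\sum_j|v_j|^2\Bigr)^{1/2}\Bigr\|_1
 \qquad(v_1,\ldots,v_n\in L_1).\qedhere
\end{equation}
\end{proof}

\begin{remark}
With the mean in place of the median, the right side of
\eqref{eq:bessel} would involve \(\E V_1^2\), and the \(L_1\) norm of
\((\E V_1^2)^{1/2}\) is not bounded by a universal multiple of \(R(x)\).
The median replaces \(\E V_1^2\) by \((\E|V_1|)^2\), and this is its only
purpose.
\end{remark}

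\section{Proofs of the main results}\label{sec:proofs}

The choice of scalars does not matter. The standard identity
\(|z|=\frac14\int_0^{2\pi}|\operatorname{Re}(e^{i\theta}z)|\,d\theta\)
shows that \(v\mapsto\frac14\operatorname{Re}(e^{i\theta}v(\omega))\)
embeds complex \(L_1(\mu)\) isometrically into real
\(L_1(\mu\otimes d\theta)\). Here \(\mu\) can be assumed
\(\sigma\)-finite, as \(f\) has finitely many values. So we may take real
scalars for the upper bound and complex scalars for the lower bound.

\subsection{The upper bound}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
Put \(h=m/2\) and \(D_j(x)=\norm{g_j(x+e_j)-g_j(x)}_1\). Apply the
triangle inequality along the chain
\[
 f(x),\quad g_j(x+\eta e_j),\quad g_j(x+(\eta+1)e_j),\quad\ldots,\quad
 g_j(x+(\eta+h)e_j),\quad f(x+he_j).
\]
Averaging over \(\eta\) and using \eqref{eq:approx} at both ends, we get
\[
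 \norm{f(x+he_j)-f(x)}_1
 \leq\E_\eta\sum_{t=0}^{h-1}D_j\bigl(x+(\eta+t)e_j\bigr)
 +\frac98\bigl(R(x)+R(x+he_j)\bigr).
\]
Now take the norm \(u\mapsto(\sum_j\E_x|u(j,x)|^p)^{1/p}\) of both sides.
This norm is unchanged when \(x\) is translated by a vector depending on
\(j\), so the left side of \eqref{eq:upper} is at most
\[
 \frac m2\Bigl(\E_x\sum_{j=1}^nD_j(x)^p\Bigr)^{1/p}
 +\frac94n^{1/p}\bigl(\E_xR(x)^p\bigr)^{1/p}.
\]
By \eqref{eq:gradient} and the inequality
\(\norm{\cdot}_{\ell_p^n}\leq n^{(1/p-1/2)_+}\norm{\cdot}_{\ell_2^n}\),
\[
 \Bigl(\sum_{j=1}^nD_j(x)^p\Bigr)^{1/p}
 \leq9\sqrt2\,n^{(1/p-1/2)_+}R(x).
\]
Since \(R(x)^p\leq\E_\varepsilon\norm{f(x+\varepsilon)-f(x)}_1^p\) by
Jensen's inequality, \eqref{eq:upper} follows. It implies the upper bound
in \eqref{eq:two-sided}, because \(9/\sqrt2+9/4<9\) and
\(\max\{mn^{(1/p-1/2)_+},n^{1/p}\}^p\leq m^pn^{(1-p/2)_+}+n\).
\end{proof}

\subsection{The lower bound}

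Exponentials already serve as test functions in \cite{MN}. Scalar ones
are enough here.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
View \(\C\) as \(L_1\) of a single point. For \(k\in\{1,n\}\), let
\[
 f(x)=e^{2\pi i(x_1+\cdots+x_k)/m},
 \qquad S_k=\varepsilon_1+\cdots+\varepsilon_k.
\]
Translation by \(\frac m2e_j\) changes the sign of \(f\) if \(j\leq k\)
and fixes \(f\) otherwise, so the numerator in \eqref{eq:def-C} is
\(2^pk\). Also
\(|f(x+\varepsilon)-f(x)|\leq\min\{2,2\pi|S_k|/m\}\). Therefore
\[
 \mathsf C_p(m,n;L_1)\geq k
 \qquad\text{and}\qquad
 \mathsf C_p(m,n;L_1)\geq\Bigl(\frac m\pi\Bigr)^p\frac k{\E|S_k|^p}.
\]
In the first inequality take \(k=n\). In the second, take \(k=n\) if
\(p\leq2\), when \(\E|S_n|^p\leq(\E S_n^2)^{p/2}\leq n^{p/2}\), and take
\(k=1\) if \(p>2\), when \(\E|S_1|^p\leq1\). This yields
\[
 \mathsf C_p(m,n;L_1)
 \geq\max\bigl\{n,\ \pi^{-p}m^pn^{(1-p/2)_+}\bigr\}
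 \geq\frac{m^pn^{(1-p/2)_+}+n}{2\pi^p},
\]
and \(2\pi^p\leq(2\pi)^p\).
\end{proof}

\subsection{Sharp metric cotype for \texorpdfstring{\(L_1\)}{L1}}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
If \(q\geq\max\{2,p\}\) and \(m\geq n^{1/q}\), then neither
\(mn^{(1/p-1/2)_+}\) nor \(n^{1/p}\) exceeds \(mn^{1/p-1/q}\). Thus
\eqref{eq:upper} gives \eqref{eq:cotype} with \(\Gamma=9\). Finally, the
interval \([n^{1/q},2n^{1/q}]\) contains an even integer.
\end{proof}

\begin{remark}
Let \(X\) be a Banach lattice of real measurable functions that is
\(q\)-concave with constant \(K\) for some \(2\leq q<\infty\), meaning
that \((\sum_j\norm{v_j}_X^q)^{1/q}\leq K\|(\sum_j|v_j|^q)^{1/q}\|_X\)
for all finite families in \(X\). Since
\((\sum_j|v_j|^q)^{1/q}\leq(\sum_j|v_j|^2)^{1/2}\), this can replace
\eqref{eq:minkowski}. The rest of the upper bound uses only the triangle
inequality and the monotonicity of the norm. So \eqref{eq:upper} holds in
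\(X\) with \(Kn^{(1/p-1/q)_+}\) in place of \(n^{(1/p-1/2)_+}\), and
\(X\) has sharp metric cotype \(q\).
\end{remark}

\end{document}
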